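\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{problem}{Problem}[section]

\newcommand{\Pd}{\mathbb{P}}
\newcommand{\Ed}{\mathbb{E}}
\newcommand{\Pt}{\widetilde{\mathbb{P}}}
\newcommand{\Et}{\widetilde{\mathbb{E}}}
\newcommand{\Pb}{\mathbf{P}}
\newcommand{\Eb}{\mathbf{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\title[A sharp threshold for the Tree Builder Random Walk]{A sharp threshold for the Transfer Principle of the Tree Builder Random Walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
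In the Tree Builder Random Walk, a walker on a tree attaches a leaf to her position with probability $p_n$ before her $n$th step. For non-increasing $p_n\asymp n^{-\gamma}$, Engl\"ander, Iacobelli, Pete and Ribeiro showed that properties of the Barab\'asi--Albert (BA) tree transfer to this model when $\gamma\in(2/3,1]$. We prove that the walker's tree is contiguous to the BA-tree of the same size if and only if $\gamma>1/3$. For $\gamma\le1/3$, the critical value included, the two trees are asymptotically singular.

We also show that, for every $\gamma\in(0,1]$, the walker's tree lies between two BA-trees of almost equal size. Hence its height, maximum degree and degree statistics behave as in the BA-model in the whole range. In particular, the diameter is logarithmic also for $\gamma<1/2$, where it had been expected to be polynomial.
\end{abstract}

\maketitle

\section{Introduction}

The stationary distribution of a random walk on a graph is proportional to the degrees. A walker who creates new vertices very rarely therefore carries out linear preferential attachment, although she only uses local information. Engl\"ander, Iacobelli, Pete and Ribeiro \cite{EIPR} turned this observation into a \emph{Transfer Principle}, which carries results from the Barab\'asi--Albert tree to the Tree Builder Random Walk (TBRW). Their argument requires the walker to mix between any two consecutive growth times, with finitely many exceptions.

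In this work we determine how fast the walker may build before the result stops looking like a Barab\'asi--Albert tree. It turns out that she need not mix between growth times at all.

\subsection{The TBRW model}

All our trees are finite and rooted, with a self-loop at the root $o$. The loop contributes $2$ to $\deg(o)$, and simple random walk leaves a vertex along a uniformly chosen half-edge. We write $T^x$ for the tree $T$ with a new leaf attached to $x$.

Let $Z_n\sim\mathsf{Ber}(p_n)$, $n\ge1$, be independent, and let $(T_0,X_0)$ be a tree with a marked vertex. At step $n$ we set $T_n=T_{n-1}^{X_{n-1}}$ if $Z_n=1$, and $T_n=T_{n-1}$ otherwise. Then $X_n$ is obtained from $X_{n-1}$ by a simple random walk step on $T_n$. The law of this process is $\Pd$. We let $N_n$ be the number of non-root vertices of $T_n$, and $\tau_k:=\min\{n:N_n=k\}$ for $k\ge N_0$.

\begin{definition}[Condition (D)]
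The sequence $(p_n)$ satisfies {\rm(D)} if $1>p_1\ge p_2\ge\cdots$ and $\sum_np_n=\infty$.
\end{definition}

Monotonicity is also assumed in the proofs of \cite{EIPR}; see Definition 4.1 there.

\subsection{The Barab\'asi--Albert model}

Let $\pi_T(x):=\deg_T(x)/\sum_y\deg_T(y)$. The BA-tree \cite{BA} is the Markov chain $(G_k)_{k\ge0}$ that starts from the one-vertex tree $G_0$ and moves from $T$ to $T^x$ with probability $\pi_T(x)$. Its law is $\Pb$. Both $G_k$ and $T_{\tau_k}$ have $k$ non-root vertices, and we compare them as unlabelled rooted trees.

\subsection{Earlier work}

For constant $p_n$ the walker is ballistic \cite{FIORR,IRVZ}. Decaying probabilities $p_n\asymp n^{-\gamma}$ were first studied in \cite{EIR}, where recurrence is proved for $\gamma>1/2$ and the BA degree distribution for $\gamma>2/3$.

The closest work to ours is \cite{EIPR}. Its Theorems 1.1 and 1.2 say that, for $\gamma\in(2/3,1]$, every almost sure property of $(G_k)_k$ that is insensitive to finitely many terms holds almost surely for $(T_{\tau_k})_k$. This gives the degree distribution, the height, the maximum degree and the degrees on a fixed level. For $1/2<\gamma\le2/3$ the authors expect the coupling behind this result to fail, but the large-scale statistics to survive. For $\gamma<1/2$ they expect a polynomial diameter. They also ask for a summability condition on $(p_n)$; see \cite[Problems 1.2--1.4]{EIPR}. The behaviour of the walker for $\gamma\le1/2$ is still listed as open in \cite{AR}.

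In a different setting, work on change-point detection \cite{KNG,DGX} has shown that a perturbation of preferential attachment can be undetectable from the final unlabelled graph.

\subsection{Main results}

\begin{theorem}[Sharp threshold for the Transfer Principle]\label{thm:main}
Assume {\rm(D)} and $p_n\asymp n^{-\gamma}$ with $\gamma\in(0,1]$. Let the initial condition be arbitrary.
\begin{enumerate}
\item[(i)] If $\gamma>1/3$, then for every sequence $(A_k)$ of sets of unlabelled trees,
\begin{align}
\Pb(G_k\in A_k)\to0&\quad\Longrightarrow\quad\Pd(T_{\tau_k}\in A_k)\to0,\label{eq:contig}\\
\textstyle\sum_k\Pb(G_k\in A_k)<\infty&\quad\Longrightarrow\quad\Pd(T_{\tau_k}\in A_k\text{ i.o.})=0.\label{eq:as}
\end{align}
When $T_0=G_0$, the converse of \eqref{eq:contig} holds as well.
\item[(ii)] If $\gamma\le1/3$, the total variation distance between the laws of $T_{\tau_k}$ and $G_k$ tends to $1$.
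\end{enumerate}
\end{theorem}

Thus, for $\gamma>1/3$, every statement that holds with high probability for the BA-tree holds with high probability for the TBRW. Part (i) follows from a stronger result, which only needs a summability condition.

\begin{theorem}[An equivalent process with exact BA marginals]\label{thm:equiv}
Assume {\rm(D)} and $\sum_np_n^3\log^8n<\infty$, and let $T_0=G_0$. There is a random sequence of trees $(\widetilde G_k)_k$, growing one leaf at a time, such that
\begin{enumerate}
\item[(a)] for every $k$, the unlabelled tree $\widetilde G_k$ has exactly the law of $G_k$;
\item[(b)] the laws of the infinite sequences $(\widetilde G_k)_k$ and $(T_{\tau_k})_k$ are mutually absolutely continuous.
\end{enumerate}
\end{theorem}

Below the threshold the two trees can be told apart, but they remain close in the following sense.

\begin{theorem}[Sandwich coupling]\label{thm:sandwich}
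Assume {\rm(D)} and $p_n=O(n^{-\gamma})$ for some $\gamma>0$. For any initial condition, the TBRW can be coupled with processes $(G^{(m)}_k)_{k\ge N_m}$, $m\ge0$, with the following properties. Given $T_m$, the process $G^{(m)}$ is a BA chain started from $G^{(m)}_{N_m}=T_m$. Almost surely, for every $\eps\in(0,1)$, all $m\ge m_0(\eps)$ and all $k\ge k_0(\eps,m)$,
\[
G^{(m)}_{\lfloor(1-\eps)k\rfloor}\subset T_{\tau_k}\subset G^{(m)}_{\lceil(1+\eps)k\rceil}.
\]
Here $m_0$ and $k_0$ are random and finite.
\end{theorem}

\begin{corollary}[Monotone Transfer Principle]\label{cor:mono}
Let $F$ be a function of unlabelled trees that does not decrease when a leaf is added, and let $(f_k)$ be positive and regularly varying. Suppose that $F(G_k)/f_k$ converges $\Pb$-a.s.\ to a limit in $(0,\infty)$. Under the assumptions of Theorem~\ref{thm:sandwich}, $F(T_{\tau_k})/f_k$ also converges a.s.\ to a limit in $(0,\infty)$. If the first limit is deterministic, the two limits agree.
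\end{corollary}

In particular, the conclusions of Corollaries 1.1--1.4 of \cite{EIPR} hold for all $\gamma\in(0,1]$.

\begin{corollary}[Structure of the tree]\label{cor:structure}
Under the assumptions of Theorem~\ref{thm:sandwich}, almost surely as $n\to\infty$, for all $d,l\ge1$:
\begin{enumerate}
\item[(a)] $\mathrm{height}(T_n)/\log|T_n|\to1/(2c)$, where $ce^{c+1}=1$;
\item[(b)] $\max_v\deg_{T_n}(v)/\sqrt{|T_n|}$ converges to a limit in $(0,\infty)$;
\item[(c)] the proportion of vertices of degree $d$ tends to $4/(d(d+1)(d+2))$;
\item[(d)] among the vertices at distance $l$ from the root, this proportion tends to $1/(d(d+1))$.
\end{enumerate}
\end{corollary}

This confirms the expectation about large-scale statistics in \cite[Problem 1.2]{EIPR}, and disproves the prediction about the diameter in \cite[Problem 1.3]{EIPR}.

\begin{remark}
For $\gamma>2/3$, \cite{EIPR} also identifies the joint law of consecutive trees. We make no such claim in the larger range: only the one-time marginals of $(\widetilde G_k)_k$ are asserted to be those of the BA chain.
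\end{remark}

We leave two questions open.

\begin{problem}[The logarithmic factor]
By Theorem~\ref{thm:main}(ii), the power $3$ in Theorem~\ref{thm:equiv} is optimal. Under {\rm(D)}, is \eqref{eq:contig} equivalent to $\sum_np_n^3<\infty$?
\end{problem}

\begin{problem}[Total variation]
For $\gamma>1/3$, does the total variation distance between the unconditional laws of $T_{\tau_k}$ and $G^{(m)}_k$ vanish as $k\to\infty$ and then $m\to\infty$?
\end{problem}

\subsection{Proof ideas and technical difficulties}

For $\gamma<1/2$, many leaves appear during the time the walker needs to cross the tree. Given the past, the next attachment point is then far from stationary. Our main idea is to condition on the \emph{shape} of the current tree only. In the BA-tree all histories of a given shape are equally likely, a property called shape exchangeability in \cite{CX}. Hence the last attachment point has an explicit law $\nu_T$, and $\nu_T-\pi_T$ gives very little mass to every subtree of descendants. A relative change of order $p_n\log^2n$ in the growth probability then brings a walker started from $\nu_T$ to $\pi_T$ at the next growth time. This is a time-dependent variant of the local stopping rule of Lov\'asz and Winkler \cite{LW}. As in Kakutani's theorem \cite{Kak}, the cost is quadratic in the relative change. Up to logarithms it is $\sum p_n\cdot p_n^2$.

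For the converse we use a statistic that behaves like the sum of the square roots of all subtree sizes. The square root is the familiar critical toll function for additive functionals of random trees; see \cite{HN}. It gives the same weight to all scales, which lets us treat $\gamma=1/3$. We find its drift by the classical corrector method (see, e.g., \cite{KV}). The key point is a deterministic inequality, Lemma~\ref{lem:drift}.

The sandwich uses exponential clocks, as in the Athreya--Karlin embedding \cite{AK} and Rubin's construction \cite{Davis}. Each vertex reproduces like a vertex of a continuous-time BA-tree, but on its own local time. The clocks of neighbours stay close because the crossings of an edge alternate in direction. Local times are also central to the study of a biased TBRW in \cite{BCCLS}.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} collects the tools. Theorem~\ref{thm:equiv} and Theorem~\ref{thm:main}(i) are proved in Section~\ref{sec:equiv}, and Theorem~\ref{thm:main}(ii) in Section~\ref{sec:sing}. Both sections use the a priori bounds of Proposition~\ref{prop:apriori}. These are proved in Section~\ref{sec:sandwich}, together with Theorem~\ref{thm:sandwich} and the corollaries. That section does not rely on Sections~\ref{sec:equiv} and~\ref{sec:sing}.

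\section{Preliminaries}\label{sec:prelim}

Condition (D) is assumed throughout. For a tree $T$ with $k$ non-root vertices, $V=2k+2$ is the sum of the degrees, $h=h(T)$ is the height, and $P=P_T$ is the transition operator of simple random walk. The subtree $T(v)$ consists of $v$ and its descendants, and $s_v:=|T(v)|$. For $v\ne o$ put
\[
V_v:=\sum_{y\in T(v)}\deg_T(y)=2s_v-1,\qquad\text{so that}\qquad\sum_{v\ne o}V_v\le hV.
\]
We write $v\preceq x$ if $v\ne o$ and $x\in T(v)$, and $v\prec x$ if in addition $v\ne x$. The supremum norm is $\|\cdot\|$. Constants $c,C$ are deterministic and may change from line to line. In almost sure statements, $O(\cdot)$, $o(\cdot)$ and $\asymp$ may depend on the sample path.

\subsection{Martingales}

Let $M$ be a martingale with square-integrable increments, $M_0=0$, and predictable quadratic variation $\langle M\rangle$. We use three standard facts.
\begin{enumerate}
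\item[(M1)] Almost surely, $M$ converges if $\langle M\rangle_\infty<\infty$, and $M_n=O(1+\langle M\rangle_n^{1/2+\eps})$ for every $\eps>0$.
\item[(M2)] If $0\le\xi_i\le C$ are adapted, then a.s.\ $\sum_{i\le n}\Ed[\xi_i\mid\F_{i-1}]=O(1+\sum_{i\le n}\xi_i)$. This follows from (M1).
\item[(M3)] (Freedman \cite{Fr}.) If the increments are bounded by $b$, the probability that $|M_n|\ge t$ and $\langle M\rangle_n\le s$ for some $n$ is at most $2\exp(-t^2/(2s+2bt))$.
\end{enumerate}

\subsection{The Poisson equation on a tree}

\begin{lemma}[Explicit solution]\label{lem:poisson}
For $f:T\to\mathbb R$ and $v\ne o$, put
\[
J_v:=\sum_{y\in T(v)}\deg(y)\big(f(y)-\pi_Tf\big),\qquad u(x):=\sum_{v\preceq x}J_v .
\]
Then $u-Pu=f-\pi_Tf$.
\end{lemma}

\begin{proof}
The formula for $J_v$ gives $J_o=0$. For every $x$, the quantity $\deg(x)(u-Pu)(x)$ equals $J_x$ minus the sum of $J_y$ over the children $y$ of $x$. This is $\deg(x)(f(x)-\pi_Tf)$.
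\end{proof}

\subsection{Two facts about the BA-tree}

\begin{lemma}[Height]\label{lem:BAheight}
We have $\Pb(h(G_k)\ge4\log_2k)\le Ck^{-5/2}$.
\end{lemma}

\begin{proof}
A new leaf at $x$ increases $\sum_y\deg(y)2^{\mathrm{dist}(o,y)}$ by $3\cdot2^{\mathrm{dist}(o,x)}$. The mean of this sum in $G_k$ is therefore $2\prod_{j<k}(1+\frac3{2j+2})\le Ck^{3/2}$. Apply Markov's inequality.
\end{proof}

A \emph{history} of $T$ is a labelling of its non-root vertices by $1,\dots,k$ that increases away from the root. For $k\ge1$, let $\nu_T$ be the law of the parent of the vertex labelled $k$ in a uniformly random history. A function $f(T,x)$ is \emph{invariant} if it is preserved by isomorphisms of rooted trees.

\begin{lemma}[The last attachment point]\label{lem:last}
For $k\ge1$ and invariant $f$,
\begin{equation}\label{eq:reversal}
\Eb\sum_x\pi_{G_{k-1}}(x)f(G_{k-1}^x,x)=\Eb\sum_x\nu_{G_k}(x)f(G_k,x).
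\end{equation}
Moreover, for each $T\ne G_0$, the unique function $g_T$ with
\begin{equation}\label{eq:g}
g_T-Pg_T=P(\nu_T/\pi_T-1),\qquad\pi_Tg_T=0,
\end{equation}
satisfies $\|g_T\|\le6h(T)^2$.
\end{lemma}

\begin{proof}
Label $G_k$ by order of birth. The probability of a given labelled tree is a fraction with denominator $\prod_{j<k}(2j+2)$. Its numerator is the product, over all vertices, of the degrees they had just before receiving each of their children. It depends on the shape only. Each labelled tree of shape $T$ corresponds to exactly $|\mathrm{Aut}(T)|$ histories of $T$. So, given its shape, $G_k$ is labelled by a uniform history. This is \eqref{eq:reversal}.

Let $q_v$ be the probability that label $k$ lies in $T(v)$. Given the set of labels of the strict descendants of a vertex, all partitions of it among the subtrees of the children, with the right sizes, are equally likely. Hence
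\[
q_v=\frac{s_v}{k}\prod_{w\prec v}\frac{s_w}{s_w-1}\qquad(v\ne o).
\]
The numbers $s_w$ in this product are distinct and larger than $s_v$, and there are at most $h-1$ of them. By telescoping, $s_v\le kq_v\le s_v+h-1$. Thus $2s_v\le Vq_v\le2s_v+2h$.

Apply Lemma~\ref{lem:poisson} to $f=\nu_T/\pi_T$, so that $J_v=V\nu_T(T(v))-V_v$. If $v$ is a leaf, then $J_v=-1$. Otherwise $\nu_T(T(v))=q_v$, and $1\le J_v\le2h+1$. Therefore $\|u\|\le3h^2$, and $g_T=P(u-\pi_Tu)$ solves \eqref{eq:g}. It is unique by irreducibility.
\end{proof}

We set $g_{G_0}:=0$.

\subsection{The number of vertices}

Let $S_n:=\sum_{i\le n}p_i$ and $b_n(k):=\Pd(Z_1+\dots+Z_n=k)$.

\begin{lemma}[Ratio bound]\label{lem:ratio}
There is $c>0$ such that, if $\theta:=(|k-S_n|+2)/(cS_n)\le1$, then $b_n(k)>0$ and $e^{-\theta}\le b_n(k-1)/b_n(k)\le e^\theta$.
\end{lemma}

\begin{proof}
The law proportional to $e^{tj}b_n(j)$ is again that of a sum of independent Bernoulli variables. Its mean $\mu(t)$ satisfies $\mu(0)=S_n$ and, for $|t|\le1$,
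\[
\mu'(t)=\sum_{i\le n}\frac{p_i(1-p_i)e^t}{(1-p_i+p_ie^t)^2}\ge cS_n,\qquad c:=(1-p_1)e^{-3}.
\]
So $0\le\mu(-\theta)\le k-2$ and $k+2\le\mu(\theta)\le n$. A sum of independent Bernoulli variables is unimodal, with its modes within distance $1$ of its mean \cite{Dar}. Comparing the tilted probabilities of $k-1$ and $k$ for $t=\pm\theta$ gives the claim.
\end{proof}

\subsection{Initial conditions and a priori bounds}

\begin{lemma}[Reachability]\label{lem:reach}
Fix a tree $T$, a history of $T$, a vertex $x$, and $m\ge Vh$. With positive probability, the TBRW started from $G_0$ has built $T$ with this history, and stands at $x$, at time $m$.
\end{lemma}

\begin{proof}
Each vertex can be added during a round trip from the root of at most $2h$ steps. The walker can then wait at the loop, and finally walk to $x$.
\end{proof}

Consequently, a TBRW with any initial condition arises from a TBRW started at $G_0$: put finitely many copies of $p_1$ in front of $(p_n)$, condition on an event of positive probability, and shift time. This preserves our assumptions on $(p_n)$, and all the conclusions that we stated for arbitrary initial conditions. \emph{From now on $T_0=G_0$.}

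The weighted local time of a vertex $v$ is
\begin{equation}\label{eq:L}
L_v(n):=\sum_{i\le n:\,X_{i-1}=v}\frac{p_i}{\deg_{T_{i-1}}(v)} .
\end{equation}

\begin{proposition}[A priori bounds]\label{prop:apriori}
If $p_n=O(n^{-\gamma})$ for some $\gamma>0$, then a.s.\ $h(T_n)=O(\log n)$ and $\max_{v\in T_n}L_v(n)=O(\log^2n)$.
\end{proposition}

The proof is postponed to Section~\ref{sec:sandwich}.

\section{Proof of Theorem~\ref{thm:equiv}: A walk that builds exact BA-trees}\label{sec:equiv}

In the first two subsections we only assume that $p_n=O(n^{-\gamma})$ for some $\gamma>0$. Their results will be used again in Section~\ref{sec:sing}.

\subsection{The modified walk}

Put $a_n(k):=p_nb_{n-1}(k-1)$ and $a_0:=0$. Then
\begin{equation}\label{eq:brec}
b_n(k)=(1-p_n)b_{n-1}(k)+a_n(k),
\end{equation}
and $a_n(k)=\Pd(\tau_k=n)$ for $k\ge1$. For a tree $T$ with $k\le n$ non-root vertices, define
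\[
e_n^T:=\frac{a_n(k)}{b_n(k)}\,g_T
\]
if this function has norm at most $(1-p_1)/2$, and $e^T_n:=0$ otherwise. Define two measures on the vertices of $T$, the second for $n\ge1$, by
\begin{equation}\label{eq:sigma}
\sigma_n^T:=(1+e_n^T)\pi_T,\qquad
\widehat\sigma_n^T:=\frac{\big[b_{n-1}(k)(\sigma^T_{n-1}-p_n\pi_T)+a_n(k)\nu_T\big]P_T}{b_n(k)} .
\end{equation}
Terms with a zero coefficient are omitted. Both are probability measures, by \eqref{eq:brec} and because $1+e^T_{n-1}\ge(1+p_1)/2>p_n$.

The \emph{modified walk}, with law $\Pt$, starts from $G_0$. Its $n$th step has three stages.
\begin{enumerate}
\item A leaf is added at $X_{n-1}$ with probability $\widetilde p_n:=p_n/(1+e_{n-1}^{T_{n-1}}(X_{n-1}))$. This determines $Z_n$ and $T=T_n$.
\item The walker takes a simple random walk step on $T$, to a vertex $y$.
\item With probability $\kappa_n^T(y):=\min\{1,\sigma_n^T(y)/\widehat\sigma_n^T(y)\}$ we set $X_n=y$. Otherwise she \emph{jumps}: $X_n$ is sampled proportionally to $(\sigma_n^T-\widehat\sigma_n^T)^+$.
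\end{enumerate}
Note that $\widetilde p_n\le2p_1/(1+p_1)<1$ and $\kappa_n^T>0$. Stage (3) is the maximal coupling, and it maps $\widehat\sigma_n^T$ to $\sigma_n^T$.

\begin{lemma}[Exact marginals]\label{lem:exact}
For $0\le k\le n$ and invariant $f$,
\begin{equation}\label{eq:exact}
\Et\big[f(T_n,X_n);N_n=k\big]=b_n(k)\,\Eb\sum_x\sigma_n^{G_k}(x)f(G_k,x).
\end{equation}
Under $\Pt$, every $\tau_k$ is finite and $T_{\tau_k}$ has the law of $G_k$.
\end{lemma}

\begin{proof}
All the objects above commute with isomorphisms, so each stage maps invariant functions to invariant functions. The case $n=0$ is trivial. Assume \eqref{eq:exact} at time $n-1$. Multiplying $\sigma_{n-1}^T(x)$ by the growth probability at $(T,x)$ gives exactly $p_n\pi_T(x)$. So, after stage (1), the paths with $N_n=k$ and $Z_n=0$ contribute
\[
b_{n-1}(k)\,\Eb\sum_x\big(\sigma_{n-1}^{G_k}-p_n\pi_{G_k}\big)(x)f(G_k,x)
\]
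to the expectation of $f$. By \eqref{eq:reversal}, those with $N_n=k$ and $Z_n=1$ contribute
\[
p_nb_{n-1}(k-1)\,\Eb\sum_x\pi_{G_{k-1}}(x)f(G_{k-1}^x,x)=a_n(k)\,\Eb\sum_x\nu_{G_k}(x)f(G_k,x).
\]
Stage (2) therefore gives \eqref{eq:exact} with $\widehat\sigma_n$ in place of $\sigma_n$, and stage (3) gives \eqref{eq:exact}.

The last display also shows that $\Pt(\tau_k=n,\,T_{\tau_k}\in A)=a_n(k)\Pb(G_k\in A)$. Sum over $n$, using $\sum_na_n(k)=\Pd(\tau_k<\infty)=1$.
\end{proof}

\subsection{The cost of the modification}

\begin{lemma}[The modification is small]\label{lem:small}
Almost surely under both $\Pd$ and $\Pt$, we have $h(T_n)=O(\log n)$, $N_n\sim S_n$, $\|e_n^{T_n}\|=O(p_n\log^2n)$, and
\[
\big\|\widehat\sigma_n^{T_n}/\sigma_n^{T_n}-1\big\|=O\Big((p_{n-1}-p_n)\log^2n+p_{n-1}^{3/2}n^{-1/2}\log^3n\Big).
\]
\end{lemma}

\begin{proof}
Under $\Pd$ the height bound is Proposition~\ref{prop:apriori}. Under $\Pt$ it follows from Lemmas~\ref{lem:BAheight} and~\ref{lem:exact} and the Borel--Cantelli lemma. Hence $\|g_{T_n}\|=O(\log^2n)$.

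Under both measures $N_n$ has law $b_n$. Apply Bernstein's inequality and the Borel--Cantelli lemma at the times when $S_n$ first exceeds each integer. Since $N_n$ is monotone, we get $N_n-S_n=O(\sqrt{S_n}\log S_n)$ a.s.

Write $T=T_n$ and $k=N_n$. By Lemma~\ref{lem:ratio}, for $i,j\in\{0,1,2\}$,
\begin{equation}\label{eq:ratios}
\frac{b_{n-j}(k-i-1)}{b_{n-j}(k-i)}=1+O\Big(\frac{\log S_n}{\sqrt{S_n}}\Big).
\end{equation}
Together with \eqref{eq:brec}, this shows that all these numbers $b_{n-j}(k-i)$ are comparable to $b_n(k)$. So $a_n(k)/b_n(k)=O(p_n)$ and $a_{n-1}(k)/b_{n-1}(k)=O(p_{n-1})$. This gives the bound on $e_n^T$. It also shows that, for large $n$, the truncation in the definitions of $e_n^T$ and $e_{n-1}^T$ is not used.

By reversibility, the measure $(f\pi_T)P$ has density $Pf$ with respect to $\pi_T$. Dropping the argument $k$, we obtain from \eqref{eq:sigma}, \eqref{eq:brec} and \eqref{eq:g} that
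\begin{align*}
b_n\,\widehat\sigma_n^T/\pi_T&=b_n+a_{n-1}Pg_T+a_nP(\nu_T/\pi_T-1)\\
&=b_n\,\sigma_n^T/\pi_T+(a_{n-1}-a_n)Pg_T .
\end{align*}
Finally, by \eqref{eq:brec},
\[
a_n(k)-a_{n-1}(k)=(p_n-p_{n-1})b_{n-2}(k-1)+p_np_{n-1}\big(b_{n-2}(k-2)-b_{n-2}(k-1)\big).
\]
Divide by $b_n(k)$, and use \eqref{eq:ratios}, $np_n\le S_n\le n$ and $\sigma_n^T\ge\pi_T/2$.
\end{proof}

Define the following functions of the path:
\[
M_n:=\prod_{i\le n}\Big(\frac{\widetilde p_i}{p_i}\Big)^{Z_i}\Big(\frac{1-\widetilde p_i}{1-p_i}\Big)^{1-Z_i},\qquad W_n:=M_n\prod_{i\le n}\kappa_i^{T_i}(X_i).
\]
For every event $B$ determined by the path up to time $n$,
\begin{equation}\label{eq:LR}
\Ed[W_n;B]=\Pt(B,\text{ no jump up to time }n)\le\Pt(B).
\end{equation}
Put also
\[
H_n:=1+\sum_{i=2}^n\Big(p_{i-1}^3\log^4i+(p_{i-1}-p_i)\log^2i+p_{i-1}^{3/2}i^{-1/2}\log^3i\Big).
\]
The middle terms have a finite sum, by summation by parts.

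\begin{lemma}[The likelihood ratio]\label{lem:LR}
We have $|\log W_n|=O(H_n)$ $\Pd$-a.s. If $H_\infty<\infty$, then $W_n\to W_\infty\in(0,\infty)$ $\Pd$-a.s. In that case, $\Pt$-a.s., $M_n\to M_\infty\in(0,\infty)$ and there are only finitely many jumps.
\end{lemma}

\begin{proof}
Let $e=e_{i-1}^{T_{i-1}}(X_{i-1})$. The $i$th increment of $\log M$ is $O(|e|)$ if $Z_i=1$, and $O(p_i|e|)$ if $Z_i=0$. Under either measure, its conditional second moment is thus $O(p_ie^2)$. Its conditional mean is, up to sign, a relative entropy between $\mathsf{Ber}(p_i)$ and $\mathsf{Ber}(\widetilde p_i)$, which is also $O(p_ie^2)$. Lemma~\ref{lem:small} and (M1) show that $\log M_n=O(H_n)$, and that $\log M_n$ converges if $H_\infty<\infty$, under both measures.

Both $-\log\kappa_i^{T_i}$ and the conditional probability of a jump after stage (2) are at most $\|\widehat\sigma_i^{T_i}/\sigma_i^{T_i}-1\|$. The remaining claims follow from Lemma~\ref{lem:small} and the conditional Borel--Cantelli lemma.
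\end{proof}

\subsection{Proof of Theorem~\ref{thm:equiv} and of Theorem~\ref{thm:main}(i)}

Suppose that $\sum p_n^3\log^8n<\infty$. By monotonicity $p_n=O(n^{-1/3})$, so the results above apply. Since
\[
2p_{i-1}^{3/2}i^{-1/2}\log^3i\le p_{i-1}^3\log^8i+\frac1{i\log^2i},
\]
we have $H_\infty<\infty$. Let $(\widetilde G_k)_k$ be the sequence $(T_{\tau_k})_k$ under $\Pt$. Part (a) is Lemma~\ref{lem:exact}.

By \eqref{eq:LR} and Fatou's lemma, $\Ed[W_\infty;B]\le\Pt(B)$ for cylinder events $B$. By the monotone class theorem this holds for all events. As $W_\infty>0$, we get $\Pd\ll\Pt$.

Conversely, let $B$ be an event determined by $(T_{\tau_k})_k$, with $\Pd(B)=0$. Fix $m$ and a state $s$ that has positive $\Pt$-probability at time $m$. Here a state consists of a tree, its history and the walker's position. Suppose that the tree satisfies $Vh\le m$. Let $\Pd^{m,s}$ and $\Pt^{m,s}$ be the two laws started from $s$ at time $m$. By Lemma~\ref{lem:reach} and the Markov property, $\Pd^{m,s}(B)=0$. Since $\kappa\le1$, every event $B'$ determined by time $n$ satisfies
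\[
\Et^{m,s}\big[M_m/M_n;\,B',\text{ no jump in }(m,n]\big]\le\Pd^{m,s}(B').
\]
As before, this extends to $n=\infty$ and all events $B'$. Since $M_\infty<\infty$, it follows that $\Pt^{m,s}(B,\text{ no jump after }m)=0$. Therefore
\[
\Pt(B)\le\Pt\big((2N_m+2)h(T_m)>m\big)+\Pt(\text{some jump after }m).
\]
Both terms tend to $0$ as $m\to\infty$, by Lemmas~\ref{lem:small} and~\ref{lem:LR}, because $S_m\log m=o(m)$. This proves (b).

If $p_n\asymp n^{-\gamma}$ with $\gamma>1/3$, the summability condition holds. By (a), the implication \eqref{eq:contig}, its converse, and \eqref{eq:as} hold with $\widetilde G_k$ in place of $T_{\tau_k}$. They are preserved on passing to an equivalent measure, which gives Theorem~\ref{thm:main}(i).\qed

\section{Proof of Theorem~\ref{thm:main}(ii): Singularity for $\gamma\le1/3$}\label{sec:sing}

In this section $p_n\asymp n^{-\gamma}$ with $0<\gamma\le1/3$, so that $N_n+1\asymp n^{1-\gamma}$ a.s. Put
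\[
\alpha:=\frac{1-3\gamma}2\ge0,\qquad \Gamma_n:=\sum_{i\le n}i^{\alpha-1}\ge\log n .
\]

\subsection{The statistic}

Define $\phi(1)=1$ and $\phi(i+1)=\frac{2i}{2i-1}\phi(i)$. Let
\[
\delta(i):=\phi(i+1)-\phi(i)=\frac{\phi(i)}{2i-1},\qquad\text{so that}\qquad\delta(i+1)=\frac{2i}{2i+1}\delta(i).
\]
By induction $\delta(i)\le i^{-1/2}$ and $\sqrt i\le\phi(i)\le2\sqrt i$. For a tree $T$ and $v\ne o$, set
\[
\Psi:=\sum_{w\ne o}\phi(s_w)-V,\qquad\Psi_v:=\sum_{w\in T(v)}\phi(s_w)-V_v,\qquad\Sigma:=\sum_{v\ne o}\Psi_v ,
\]
and $U(x):=\sum_{w\preceq x}\delta(s_w)$. A leaf has $\Psi_v=0$. The subtree sizes along a path from the root are distinct, so $0\le U\le2\sqrt h$.

We use primes for quantities in $T'=T^x$. Then
\begin{equation}\label{eq:incr}
\Psi'-\Psi=U(x)-1,\qquad\Psi_v'-\Psi_v=U(x)-1-\sum_{w\prec v}\delta(s_w)\quad(v\preceq x),
\end{equation}
and the other $\Psi_v$ do not change. Since $V_w\delta(s_w)=\phi(s_w)$, exchanging sums gives
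\begin{equation}\label{eq:eigen}
\sum_{x\in T}\deg(x)(\Psi'-\Psi)=\Psi,\qquad\sum_{x\in T(v)}\deg(x)(\Psi_v'-\Psi_v)=\Psi_v .
\end{equation}
In particular $\pi_TU=1+\Psi/V$. Our statistic is
\[
\Phi(T):=r_k\Psi(T),\qquad r_k:=\prod_{j=0}^{k-1}\Big(1+\frac1{2j+2}\Big)^{-1}\asymp(k+1)^{-1/2}.
\]
It satisfies $\Phi(G_0)=-2$ and
\begin{equation}\label{eq:Phi}
\Phi(T^x)-\Phi(T)=r_{k+1}\big(U(x)-\pi_TU\big).
\end{equation}

\begin{proposition}[The statistic separates the models]\label{prop:sep}
Almost surely, $\Phi(G_k)=O(\log^{4/5}k)$ and $\liminf_n\Phi(T_n)/\Gamma_n>0$.
\end{proposition}

Since $\tau_k\ge k$, the event $\{\Phi>\log^{9/10}k\}$ then has probability tending to $0$ for $G_k$ and to $1$ for $T_{\tau_k}$. So Theorem~\ref{thm:main}(ii) follows from the proposition. Its proof needs two lemmas.

\subsection{Rough bounds}

Let $\Lambda(T):=\sqrt V+|\Psi|+|\Sigma|+\max_{v\ne o}|\Psi_v|$.

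\begin{lemma}[Rough bounds for the TBRW]\label{lem:rough}
Almost surely, in the tree $T_n$,
\[
\max_{v\ne o}\frac{|\Psi_v|}{\sqrt{s_v}}+\frac{|\Psi|+|\Sigma|}{\sqrt V}\le n^{\alpha+o(1)}.
\]
In particular, $\Lambda(T_n)\le n^{1-2\gamma+o(1)}$.
\end{lemma}

\begin{proof}
By \eqref{eq:eigen}, $r_k\Psi(G_k)+2$ and $r_k\Sigma(G_k)$ are martingales under $\Pb$. So is $\Psi_v/\phi(s_v)$, for the vertex $v$ of any given birth rank, observed at the growth times of its subtree. All of them start at $0$. As long as the tree or subtree in question has height at most $\log^2n$, their $j$th increments are bounded by $Cj^{-1/2}\log^3n$, by \eqref{eq:incr}.

Let $B_n$ be the set of trees of height at most $\log^2n$ in which one of these quantities exceeds $n^\alpha\log^8n$ in absolute value. Apply the maximal Azuma--Hoeffding inequality to the martingales stopped when the height exceeds $\log^2 n$. For large $n$ and all $k\le n$ we get
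\[
\Pb(G_k\in B_n)\le2(n+2)\exp(-cn^{2\alpha}\log^9n)\le\exp(-n^{2\alpha}\log^8n).
\]
By \eqref{eq:exact}, the same bound holds for $\Pt(T_n\in B_n)$. By \eqref{eq:LR},
\[
\sum_n\Pd\big(T_n\in B_n,\ \log W_n\ge-n^{2\alpha}\log^6n\big)<\infty .
\]
Now $H_n=O(n^{2\alpha}\log^5n)$. So Lemma~\ref{lem:LR} shows that, $\Pd$-a.s., $T_n\notin B_n$ for large $n$. Since $h(T_n)=O(\log n)$, the lemma follows.
\end{proof}

\subsection{The drift}

Let $u=u_T$ be the solution of $u-Pu=U-\pi_TU$ given by Lemma~\ref{lem:poisson}. By \eqref{eq:incr} and \eqref{eq:eigen}, its increments along the edges are
\begin{equation}\label{eq:J}
J_v=\Psi_v+K_v-\frac{V_v}V\Psi,\qquad K_v:=V_v\sum_{w\prec v}\delta(s_w)\in[0,2h\sqrt{s_v}\,].
\end{equation}
The next lemma says that every new leaf raises $Pu$ at its parent by at least $1/3$, up to a telescoping term and a small error. Put
\[
\Xi(T):=\Psi+\Sigma-\frac1V\sum_{v\ne o}V_v\Psi_v,\qquad\text{so that}\qquad|\Xi|\le(h+1)\Lambda .
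\]

\begin{lemma}[Pointwise drift inequality]\label{lem:drift}
There is an absolute constant $C$ such that, for every $T$, every $x\in T$ and $T'=T^x$,
\[
P'u'(x)-Pu(x)\ge\frac13+\Xi'-\Xi-C\eta,\qquad\eta:=\frac{(h')^2\Lambda'}{V'}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:incr}, $|\Psi|$ and all $|\Psi_v|$ are at most $C\Lambda'$. Using $Pu=u-U+1+\Psi/V$ and \eqref{eq:J}, we can write the left-hand side as $I+II-III+O(\eta)$, where
\begin{gather*}
I:=\sum_{v\preceq x}(\Psi_v'-\Psi_v),\qquad II:=\sum_{v\preceq x}(K_v'-K_v)+U(x)-U'(x),\\
III:=\sum_{v\preceq x}\Big(\frac{V'_v}{V'}\Psi'-\frac{V_v}V\Psi\Big).
\end{gather*}
The new leaf contributes $0$ to $\Sigma'$, so $I=\Sigma'-\Sigma$.

For $v\preceq x$, the recursion for $\delta$ gives
\[
K'_v-K_v=\sum_{w\prec v}\delta(s_w)\Big(2-\frac{2s_v+1}{2s_w+1}\Big)\ge\sum_{w\prec v}\delta(s_w)\ge0 .
\]
If $x\ne o$, keep only the term $v=x$, and use $U(x)-U'(x)\ge\delta(s_x)-\delta(s_x+1)$. As $\delta(s_x+1)\le\delta(2)=2/3$, we get
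\[
II\ge U(x)-\tfrac23=\Psi'-\Psi+\tfrac13 .
\]
This also holds for $x=o$, where $II=U(x)=0$.

Finally, $V'=V+2$, and $V_v'=V_v+2$ for $v\preceq x$. By \eqref{eq:incr}, $V_v(\Psi'-\Psi)=V_v(\Psi_v'-\Psi_v)+K_v$ for such $v$. Hence
\begin{align*}
III&=\frac1{V'}\sum_{v\preceq x}V_v(\Psi'-\Psi)+O(\eta)=\frac1{V'}\sum_{v\preceq x}(V_v'\Psi_v'-V_v\Psi_v)+O(\eta)\\
&=\frac1{V'}\sum_{v\ne o}V'_v\Psi'_v-\frac1V\sum_{v\ne o}V_v\Psi_v+O(\eta).
\end{align*}
The last step uses $\sum_vV_v\le hV$. Combining the three estimates proves the lemma.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:sep}}

\emph{The BA-tree.} By \eqref{eq:Phi}, the increments of the martingale $\Phi(G_k)$ have conditional variance at most $r_{k+1}^2\,2\sqrt h\,\pi_{G_k}U$. We have $h(G_k)=O(\log k)$ a.s. The bound $U\le2\sqrt h$ gives $\langle\Phi\rangle_k=O(\log^2k)$. By (M1), $\Psi/V\to0$, that is, $\pi_{G_k}U\to1$. So in fact $\langle\Phi\rangle_k=O(\log^{3/2}k)$, and (M1) gives the first claim.

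\emph{The TBRW.} All the following estimates are almost sure. Put $\rho_i:=r_{N_{i-1}+1}$ and $\beta_i:=p_i\rho_i$. These sequences are predictable and non-increasing, with $\rho_i\asymp i^{-(1-\gamma)/2}$ and $\beta_i\asymp i^{-(1+\gamma)/2}$. Let
\begin{gather*}
U_i:=U_{T_i}(X_i),\qquad D_i:=U_i-\pi_{T_i}U_{T_i},\qquad u_i:=u_{T_i}(X_i),\\
\zeta_i:=u_i-P_{T_i}u_{T_i}(X_{i-1}),\qquad R_i:=P_{T_i}u_{T_i}(X_{i-1})-P_{T_{i-1}}u_{T_{i-1}}(X_{i-1}).
\end{gather*}
The Poisson equation says that $D_{i-1}=\zeta_i+(u_{i-1}-u_i)+R_i$. So, by \eqref{eq:Phi},
\begin{equation}\label{eq:decomp}
\Phi(T_n)+2=\sum_{i\le n}(Z_i-p_i)\rho_iD_{i-1}+\sum_{i\le n}\beta_i\zeta_i+\sum_{i\le n}\beta_i(u_{i-1}-u_i)+\sum_{i\le n}\beta_iR_i .
\end{equation}
We show that the first three sums are $o(\Gamma_n)$, and that the last is at least of order $\Gamma_n$. We often split sums into dyadic blocks $[m,2m)$. Each block contributes an amount of order $m^\alpha$ to $\Gamma_n$.

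\emph{First sum.} This is a martingale. By Lemma~\ref{lem:rough}, $\pi_{T_i}U_{T_i}\to1$. Hence $D_i^2=O\big((1+U_i)\sqrt{\log i}\big)$. We have $\sum_{i\le n}p_i\rho_i^2=O(\log n)$. By \eqref{eq:incr}, $Z_iU_{i-1}$ is the increment of $\Psi(T_i)+N_i=O(i^{1-\gamma})$. So each dyadic block contributes $O(1)$ to $\sum Z_i\rho_i^2U_{i-1}$. The terms of this sum are uniformly bounded, and (M2) gives $\sum_{i\le n}p_i\rho_i^2U_{i-1}=O(\log n)$. Thus the quadratic variation is $O(\log^{3/2}n)$. By (M1), the first sum is $o(\log n)$.

\emph{Second sum.} This is a martingale in the filtration that reveals $Z_{i+1}$ together with $X_i$. By \eqref{eq:J} and Lemma~\ref{lem:rough}, in the tree $T_i$,
\begin{equation}\label{eq:Jbound}
|J_v|\le\sqrt{s_v}\;i^{\alpha+o(1)}\quad\text{uniformly in }v .
\end{equation}
The conditional variance of $\zeta_i$ is at most the mean of $J^2$ over the edge about to be crossed. With $x=X_{i-1}$, this is at most $i^{2\alpha+o(1)}|T_i(x)|/\deg_{T_i}(x)$. By Proposition~\ref{prop:apriori},
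\[
\sum_{i\le n}\frac{|T_i(X_{i-1})|}{\deg_{T_i}(X_{i-1})}\le\frac1{p_n}\sum_{v\in T_n}|T_n(v)|L_v(n)\le\frac{(h(T_n)+1)|T_n|}{p_n}\,O(\log^2n)\le n^{1+o(1)}.
\]
So the block $[m,2m)$ contributes at most $m^{2\alpha-\gamma+o(1)}$ to the quadratic variation. By (M1), the second sum is $O(1+n^{\alpha-\gamma/3})=o(\Gamma_n)$.

\emph{Third sum.} Suppose that $|y_i|\le i^{1-2\gamma+o(1)}$. By Abel's inequality, any initial part of the block $[m,2m)$ contributes at most $2\beta_m\max_{i<2m}|y_i|\le m^{\alpha-\gamma+o(1)}$, in absolute value, to $\sum\beta_i(y_i-y_{i-1})$. Hence
\begin{equation}\label{eq:abel}
\sum_{i\le n}\beta_i(y_i-y_{i-1})=o(\Gamma_n).
\end{equation}
By \eqref{eq:Jbound} and the height bound, this applies to $y_i=u_i$.

\emph{Fourth sum.} We have $R_i=0$ when $Z_i=0$. When $Z_i=1$, the error $\eta$ in Lemma~\ref{lem:drift} is at most $i^{-\gamma+o(1)}$, by Lemma~\ref{lem:rough}. So, for all large $i$,
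\[
R_i\ge\tfrac14Z_i+\Xi(T_i)-\Xi(T_{i-1}).
\]
We may apply \eqref{eq:abel} to $y_i=\Xi(T_i)$. Finally, $\beta_ip_i\asymp i^{\alpha-1}$, so (M2) gives $\liminf_n\Gamma_n^{-1}\sum_{i\le n}\beta_iZ_i>0$. Inserting the four estimates into \eqref{eq:decomp} completes the proof.\qed

\section{Proof of Theorem~\ref{thm:sandwich}: The sandwich coupling}\label{sec:sandwich}

In this section $p_n=O(n^{-\gamma})$ for some $\gamma>0$.

\subsection{Exponential clocks}

We name potential vertices by finite words, so that $vj$ is the $j$th child of $v$. Each non-root word $w$ receives an independent $\mathsf{Exp}(1)$ \emph{budget} $E_w$. Put $\lambda_n:=-\log(1-p_n)\in[p_n,Cp_n]$.

At step $n$, let $w$ be the first unborn child of $X_{n-1}$, and let $\theta_n$ be the minimum of $\lambda_n$ and the remaining budget of $w$. We subtract $\theta_n$ from that budget, and add $w$ to the tree if nothing is left. The walker then moves, using independent randomness. Let $\F_n$ be generated by $(T_i,X_i,\theta_i)_{i\le n}$. By lack of memory, the remaining budgets of the unborn vertices are i.i.d.\ $\mathsf{Exp}(1)$ given $\F_n$. Hence this process is the TBRW, and
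\[
\Ed[\theta_n\mid\F_{n-1}]=1-e^{-\lambda_n}=p_n .
\]
Let $n(v)$ be the step at which $v$ is born. Let $\ell_v(n)$ be the sum \eqref{eq:L} with $\theta_i$ in place of $p_i$. For a child $w$ of $v$, put $\Delta_w(n):=\ell_w(n)-\ell_v(n)$.

For each $m$, the budgets that remain after step $m$ define a continuous-time tree $(Y_t^{(m)})_{t\ge0}$ with $Y_0^{(m)}=T_m$. In it, every vertex uses up the budget of its first unborn child at a speed equal to its own current degree. Given $\F_m$, each vertex thus gives birth at rate equal to its degree. We let $G^{(m)}$ be the jump chain, which is a BA chain started from $T_m$. The number of vertices is a Yule process of rate $2$, so
\begin{equation}\label{eq:yule}
e^{-2t}|Y^{(m)}_t|\text{ converges a.s.\ to a limit in }(0,\infty).
\end{equation}

Let $t_v^{(m)}$ be the birth time of $v$ in $Y^{(m)}$, equal to $0$ for $v\in T_m$. For $n\ge m$ and $v\in T_n$, the \emph{clock} of $v$ is
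\[
c^{(m)}_v(n):=t^{(m)}_v+\ell_v(n)-\ell_v(m).
\]
The two constructions spend the budgets of the children of $v$ in the same order, and at the same degrees. Therefore, for $v\in T_n$ and every potential child $w$ of $v$,
\begin{equation}\label{eq:clock1}
w\in T_n\iff t_w^{(m)}\le c_v^{(m)}(n).
\end{equation}
Moreover, the clocks of $v$ and $w$ agree at step $m\vee n(w)$. So, for $w\in T_n$,
\begin{equation}\label{eq:clock2}
c^{(m)}_w(n)-c^{(m)}_v(n)=\Delta_w(n)-\Delta_w(m\vee n(w)).
\end{equation}

When the walker creates her $i$th vertex, the budgets of its strict descendants are untouched. They are therefore i.i.d.\ $\mathsf{Exp}(1)$. This justifies the union bounds over vertices below.

\subsection{Synchronization of the clocks}

\begin{lemma}[Neighbouring clocks]\label{lem:sync}
Almost surely, for all large $n$:
\begin{enumerate}
\item[(a)] $\ell_v(n)+L_v(n)\le C\log^2n$ for all $v\in T_n$;
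\item[(b)] $|\Delta_w(n)-\Delta_w(m)|\le C\sqrt{p_m}\log^2n$ for all $1\le m\le n$ and $w\in T_m\setminus\{o\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the Borel--Cantelli lemma, for large $n$ we have $E_{vj}\le4\log n$ for the first $n+1$ vertices $v$ and all $j\le n+1$. While $v$ waits for its $j$th child, its degree is at least $j$. Over the steps taken from $v$ in this period, the sum of the $\lambda_i$ is at most $E_{vj}+\lambda_1$. As $p_i,\theta_i\le\lambda_i$, summing over $j$ gives (a).

For (b), let $v$ be the parent of $w$, and let $\chi_i:=\one\{X_i\in T_i(w)\}$. For $i>m$ consider
\[
\xi_i:=\Delta_w(i)-\Delta_w(i-1)+p_i(\chi_i-\chi_{i-1}).
\]
It vanishes unless $X_{i-1}\in\{v,w\}$. In that case let $d$ be the degree of $X_{i-1}$ in $T_{i-1}$. The walker crosses the edge $vw$ with probability
\[
\frac{1-p_i}d+\frac{p_i}{d+1}=\frac1d-\frac{p_i}{d(d+1)}.
\]
Hence $|\Ed[\xi_i\mid\F_{i-1}]|\le p_i^2/d$. Also $\Ed[\xi_i^2\mid\F_{i-1}]\le Cp_i^2/d$ and $|\xi_i|\le Cp_m$.

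On the event in (a), the compensator of $\sum_{m<i\le n}\xi_i$ and the quadratic variation of its martingale part are both at most $Cp_m(L_v(n)+L_w(n))\le Cp_m\log^2n$. By (M3), the probability that this event occurs and the martingale part exceeds $\sqrt{p_m}\log^2n$ in absolute value is at most $2e^{-c\log^2n}$. This remains summable in $n$ after a union bound over the at most $n^2$ choices of $m$ and of the birth rank of $w$.

Finally, the non-zero values of $\chi_i-\chi_{i-1}$ alternate in sign, and $(p_i)$ is non-increasing. So $|\sum_{m<i\le n}p_i(\chi_i-\chi_{i-1})|\le p_m$, and (b) follows.
\end{proof}

The next lemma is an almost sure counterpart, for all $\gamma>0$, of the diameter bound proved for $\gamma>1/2$ in \cite[Theorem 4.1]{EIPR}.

\begin{lemma}[Subpolynomial height]\label{lem:subpoly}
Almost surely, $h(T_n)\le n^{o(1)}$.
\end{lemma}

\begin{proof}
We use $Y^{(0)}$ and drop the superscript. Let $H:=\lceil\log^3n\rceil$. For a vertex $v\ne o$ of age $t$, the sum of $\deg(y)2^{\mathrm{dist}(v,y)}$ over its subtree has mean $e^{3t}$, as in Lemma~\ref{lem:BAheight}. So this subtree has depth at least $H$ with probability at most $2^{-H}e^{3t}$. Fix a large constant $C'$. Almost surely, for large $n$, none of the first $n$ vertices $v$ created by the walker has a descendant $x$ at distance $H$ with $t_x-t_v\le C'\log^2n$.

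Fix $\eps>0$, and suppose that $h(T_n)>n^\eps+H$ for a large $n$. Then some $v$ with $n(v)>n^\eps$ has a descendant $x\in T_n$ at distance $H$. By \eqref{eq:clock2} and Lemma~\ref{lem:sync}(b),
\[
|c_x(n)-c_v(n)|\le CHn^{-\gamma\eps/2}\log^2n\le1 .
\]
Thus $t_x\le c_x(n)\le t_v+\ell_v(n)+1\le t_v+C'\log^2n$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sandwich} and Proposition~\ref{prop:apriori}]
Apply Lemma~\ref{lem:sync}(b) on the successive intervals $[2^jm,2^{j+1}m]$. Almost surely, for all large $m$ and all $w\in T_m\setminus\{o\}$,
\[
\sup_{n\ge m}|\Delta_w(n)-\Delta_w(m)|\le C\sum_{j\ge0}(2^jm)^{-\gamma/2}\log^2(2^{j+1}m)\le m^{-\gamma/3}.
\]
Now sum \eqref{eq:clock2} along the path from the root to $x\in T_n$, grouping the vertices by their birth steps. For large $m$ and all $n\ge m$,
\[
|c_x^{(m)}(n)-c_o^{(m)}(n)|\le\sum_{w\preceq x}(m\vee n(w))^{-\gamma/3}\le\sum_{j\ge0}h(T_{2^{j+1}m})(2^jm)^{-\gamma/3}=:\eta_m .
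\]
By Lemma~\ref{lem:subpoly}, $\eta_m\to0$ a.s.

Put $t=c_o^{(m)}(n)$. We claim that
\[
Y^{(m)}_{(t-\eta_m)\vee0}\subset T_n\subset Y^{(m)}_{t+\eta_m}.
\]
The first inclusion follows from \eqref{eq:clock1} by induction on the distance from the root. The second holds because $t_x^{(m)}\le c_x^{(m)}(n)$ for $x\in T_n$. It also shows that $t\to\infty$ as $n\to\infty$. By \eqref{eq:yule}, the ratio of the sizes of the two outer trees tends to $e^{4\eta_m}$. This is less than $1+\eps$ for large $m$, and the theorem follows.

Each possible shape of $T_m$ is visited by $(G_k)$ with positive probability. So every $G^{(m)}$ inherits the almost sure asymptotic properties of $(G_k)$. By Lemma~\ref{lem:BAheight} and the upper inclusion, $h(T_n)=O(\log n)$. Together with Lemma~\ref{lem:sync}(a), this proves Proposition~\ref{prop:apriori}.
\end{proof}

\subsection{Proof of Corollaries~\ref{cor:mono} and~\ref{cor:structure}}

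\begin{proof}[Proof of Corollary~\ref{cor:mono}]
Let $\varrho\ge0$ be the index of $(f_k)$. As just observed, $F(G_k^{(m)})/f_k$ converges a.s.\ to some $z_m\in(0,\infty)$, for every $m$. Given $\eps$, take $m=m_0(\eps)$. All limit points of $F(T_{\tau_k})/f_k$ then lie in $[(1-\eps)^\varrho z_m,(1+\eps)^\varrho z_m]$. So they are positive and finite, and the ratio of any two is arbitrarily close to $1$. If the limit for $(G_k)$ is deterministic, every $z_m$ equals it.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:structure}]
The four statements hold almost surely for $(G_k)$, by results of Pittel \cite{Pit} and M\'ori \cite{Mori02,Mori05,Mori06}; see \cite[Section 4.1]{EIPR} for the versions with a loop at the root. Parts (a)--(c) follow from Corollary~\ref{cor:mono}, applied to the height, the maximum degree, and the number of vertices of degree at least $d$.

For (d), let $F_{l,d}$ count the vertices on level $l$ of degree at least $d$. Then $F_{l,d}(G_k)/F_{l,1}(G_k)\to1/d$ a.s. We also need the known growth of the levels, and recall the argument. The size $x_l(t)$ of level $l$ of $Y^{(0)}_t$ jumps by one at rate $x_{l-1}+x_l$, where $x_0:=2$. Thus $x_1+2$ is a Yule process, and $e^{-t}x_1(t)\to z>0$. For $l\ge2$,
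\[
e^{-t}x_l(t)-\int_0^te^{-s}x_{l-1}(s)\,ds
\]
is a martingale. It is bounded in $L^2$, since $\Ed x_l(t)=O((1+t)^{l-1}e^t)$. By induction, $x_l(t)\sim zt^{l-1}e^t/(l-1)!$ a.s. By \eqref{eq:yule}, $F_{l,1}(G_k)/(\sqrt k\log^{l-1}k)$ therefore has a limit in $(0,\infty)$.

The functions $F_{l,d}$ are monotone. By Theorem~\ref{thm:sandwich}, every limit point of the ratio $F_{l,d}(T_{\tau_k})/F_{l,1}(T_{\tau_k})$ is within a factor $\sqrt{(1+\eps)/(1-\eps)}$ of $1/d$. Let $\eps\to0$ and take differences in $d$.
\end{proof}

\end{document}
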